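# Equal moduli are the worst case: sharp bounds for Vandermonde matrices with nodes in the unit disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $N\times K$ Vandermonde matrix with nodes in the annulus $A\le|z|\le1$. We prove that projecting the nodes radially onto the circle $|z|=A$ can only decrease the smallest singular value. After the columns are normalized, the projection can only increase the largest singular value and the condition number. For nodes whose arguments are $2\pi/M$-separated we deduce
$$\sigma_{\min}^2\ \ge\ M\,\frac{A^{2M-2}-A^{2N}}{1-A^{2M}} .$$
This bound is sharp, and it is positive for every $A>0$ as soon as $N>M-1$. The bound of Aubel and Bölcskei for unequal moduli needs about 26 times as many rows, and nodes very close to the unit circle. We also reduce the constant $84$ in the Montgomery–Vaaler generalization of Hilbert's inequality to $3\pi/2$ on one side and $6\pi$ on the other. This improves the Aubel–Bölcskei bounds that involve individual gaps, for every configuration of nodes.

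## 1. Introduction

Throughout, $2\le K\le N$, and the nodes are $z_k=r_k\zeta_k$ for $1\le k\le K$. Here $0<r_k\le1$, and the points $\zeta_k=e^{2\pi i\xi_k}$ are distinct. Put
$$V=V_N(z)=(z_k^n)_{0\le n<N,\ 1\le k\le K},\qquad \delta_k=\min_{l\ne k}\operatorname{dist}(\xi_k-\xi_l,\mathbb Z).$$
Let $M$ be any real number with $M\ge\max_k 1/\delta_k$. Define
$$\psi(r)=\sum_{n=0}^{N-1}r^{2n},\qquad \varphi_n(r)=\int_0^n r^{2t}\,dt .$$
The $k$-th column of $V$ has squared norm $\psi(r_k)$. We write $\widehat V$ for $V$ with its columns scaled to unit norm, and $\kappa=\sigma_{\max}/\sigma_{\min}$. Inequalities between Hermitian matrices refer to the positive semidefinite order.

### 1.1. Previous results

**Nodes on the unit circle.** If all $r_k=1$, then
$$N+1-M\le\sigma_{\min}^2(V)\le\sigma_{\max}^2(V)\le N-1+M. \tag{1}$$
The upper bound is the large sieve inequality of Selberg and Cohen; see [10]. The lower bound is due to Diederichs [4], who improved on Moitra [9] and on Aubel and Bölcskei [1]. Clustered nodes on the circle are treated, for example, in [2, 8].

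For nodes in the disk, the best bounds in terms of angular separation that I know of form the main theorem of Aubel and Bölcskei [1]. It has two parts.

**Equal moduli.** If all $r_k=A<1$, then
$$M\frac{A^{2M-2}-A^{2N-1}}{1-A^{2M}}\le\sigma_{\min}^2(V)\le\sigma_{\max}^2(V)\le M\frac{1-A^{2(N-1+M)}}{1-A^{2M}}. \tag{2}$$

**Arbitrary moduli.** In general,
$$\begin{aligned}
\sigma_{\min}^2(V)&\ge\min_k\frac1{r_k}\Big[\varphi_N(r_k)-\frac{42}{\pi}\,\frac{1+r_k^{2N}}{\delta_k}\Big],\\
\sigma_{\max}^2(V)&\le\min_{n\in\{N-1,N\}}\max_k\frac1{r_k}\Big[\varphi_n(r_k)+\frac{42}{\pi}\,\frac{1+r_k^{2n}}{\delta_k}\Big].
\end{aligned}\tag{3}$$

The second part is much weaker than the first. We have $\varphi_N(r)\le N(1+r^{2N})/2$ and $\varphi_N(r)\le1/(2\log(1/r))$. So the lower bound in (3) is positive only if
$$N\delta_k>84/\pi\approx26.7\quad\text{and}\quad r_k>e^{-\pi\delta_k/84}\qquad\text{for all }k .$$
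The constant $42/\pi$ comes from an inequality of Montgomery and Vaaler [11], and [1] raises the problem of reducing it.

There is also a bound on $\kappa(V)$ by Bazán [3], in terms of Euclidean separation. It involves the solution of a linear system with matrix $V^T$, and it is not directly comparable with (2), (3) or our bounds.

### 1.2. New results

Our main result identifies the worst choice of moduli for every set of arguments.

**Theorem 1 (radial comparison).** *Let $0<A\le\min_k r_k$. Put $V=V_N(z)$ and $V_A=V_N(A\zeta_1,\dots,A\zeta_K)$. For every diagonal matrix $D\ge0$,*
$$\widehat V_A^*\widehat V_A\ge D\ \Longrightarrow\ \widehat V^*\widehat V\ge D,
\qquad
\widehat V_A^*\widehat V_A\le D\ \Longrightarrow\ \widehat V^*\widehat V\le D .$$
*In particular,*
$$\sigma_{\min}(V)\ge\sigma_{\min}(V_A),\qquad \kappa(\widehat V)\le\kappa(V_A).$$

No quantitative separation is assumed. Keeping only the first $n$ rows of $V_A$ gives
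$$\sigma_{\min}(V_N(z))\ge A^{n-1}\sigma_{\min}(V_n(\zeta))\qquad(K\le n\le N).$$
Thus every lower bound on the circle, including those for clustered nodes, transfers to the disk. For separated nodes we obtain sharp constants.

**Theorem 2 (nodes in an annulus).** *Let $0<A<1$, and suppose that $A\le r_k\le1$ for all $k$. Put*
$$L=M\frac{A^{2M-2}-A^{2N}}{1-A^{2M}},\qquad U=M\frac{1-A^{2(N-1+M)}}{1-A^{2M}} .$$
*Then, for all $x\in\mathbb C^K$,*
$$L\sum_k\frac{\psi(r_k)}{\psi(A)}|x_k|^2\ \le\ \|Vx\|^2\ \le\ U\sum_k\frac{\psi(r_k)}{\psi(A)}|x_k|^2 . \tag{4}$$
*In particular, if $N>M-1$, then*
$$\sigma_{\min}^2(V)\ge L>0,\qquad \kappa(\widehat V)^2\le U/L .$$
*For every $A$ and every integer $2\le M\le N$, the constant $L$ is attained if $M\mid N+1$, and $U$ is attained if $M\mid N-1$.*

The constant $L$ is strictly larger than the lower bound in (2), and it does not require equal moduli. Letting $A\to1$ recovers (1).

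For example, take $N=100$, minimal gap $1/10$, and arbitrary moduli in $[0.9,1]$. The lower bound in (3) is then negative. Theorem 2 gives $\sigma_{\min}^2(V)>1.7$ and $\kappa(\widehat V)<2.6$.

The next two theorems improve (3) itself.

**Theorem 3 (Hilbert's inequality with complex frequencies).** *Let $\rho_k=\lambda_k+iu_k$, where $\lambda_k>0$ and the $u_k$ are distinct real numbers. Put $\gamma_k=\min_{l\ne k}|u_k-u_l|$. Then, for all complex $a_k$,*
$$-\frac{3\pi}2\sum_k\frac{|a_k|^2}{\gamma_k}\ \le\ \sum_{k\ne l}\frac{a_k\bar a_l}{\rho_k+\bar\rho_l}\ \le\ 6\pi\sum_k\frac{|a_k|^2}{\gamma_k}.$$

Montgomery and Vaaler [11] have the constant $84$ on both sides. In the limiting case where all $\lambda_k=0$, the constant $3\pi/2$ is due to Montgomery and Vaughan [12]. In that case the optimal constant is known to be at most $4.133$ (Preissmann [13]) and strictly larger than $\pi$ (Rodgers [14]). Theorem 3 claims no improvement in that limiting case.

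**Theorem 4 (individual gaps).** *For arbitrary $0<r_k\le1$ and all $x\in\mathbb C^K$,*
$$\sum_k\frac1{r_k}\Big[\varphi_N(r_k)-\frac{\frac34+3r_k^{2N}}{\delta_k}\Big]|x_k|^2
\le\|Vx\|^2\le
\sum_k\Big[\varphi_{N-1}(r_k)+\frac{3+\frac34r_k^{2N-2}}{\delta_k}\Big]|x_k|^2 .$$

Since $42/\pi>13.3$, both bounds are strictly better than (3) for every configuration. In Section 6 we combine Theorems 2 and 4 into a bound on $\kappa(V)$, without column scaling, and show that it is nearly optimal.

## 2. Proof of Theorem 1

Let $\mathcal P$ be the space of polynomials of degree less than $N$, with norm
$$\|f\|^2=\int_0^1|f(e^{2\pi i\theta})|^2\,d\theta .$$
Its reproducing kernel is $\mathsf k(z,w)=\sum_{n=0}^{N-1}(z\bar w)^n$. Put
$$\Gamma(z)=\Big(\frac{\mathsf k(z_k,z_l)}{\sqrt{\psi(r_k)\psi(r_l)}}\Big)_{k,l=1}^K .$$
This is the entrywise conjugate of $\widehat V^*\widehat V$. It is therefore positive definite, and it satisfies the same inequalities with real diagonal matrices.

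We first move a single outermost node and follow a determinant. The proof uses the classical device of moving a zero of a polynomial by a linear fractional factor.

**Lemma 5.** *Suppose that $r_K=s$ and $r_k\le s$ for all $k$. Let $s<t\le1$, and obtain $\tilde z$ from $z$ by replacing $w=s\zeta_K$ with $\tilde w=t\zeta_K$. Let $D\ge0$ be diagonal.*

*(a) If $\Gamma(z)-D>0$, then $\det(\Gamma(\tilde z)-D)\ge\det(\Gamma(z)-D)$.*

*(b) If $D-\Gamma(z)>0$, then $\det(D-\Gamma(\tilde z))\ge\det(D-\Gamma(z))$.*

**Proof.** *Step 1: Schur complements.* Define $E:\mathcal P\to\mathbb C^{K-1}$ by $(Ef)_k=f(z_k)/\sqrt{\psi(r_k)}$. Let $q=\mathsf k(\cdot,w)/\sqrt{\psi(s)}$, which is a unit vector in $\mathcal P$. Put $H=EE^*$ and $v=Eq$. Then
$$\Gamma(z)=\begin{pmatrix}H&v\\v^*&1\end{pmatrix},\qquad\text{and we write}\qquad D=\begin{pmatrix}D'&0\\0&d\end{pmatrix}.$$
Let $S=H-vv^*$. Define $\tilde v$ and $\tilde S$ in the same way, with $\tilde w$ in place of $w$. The matrix $H$ does not change.

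By linearity of the determinant in the last column and the Schur complement formula,
$$\det(\Gamma(z)-D)=\det(S-D')-d\det(H-D'), \tag{5}$$
$$\det(D-\Gamma(z))=d\det(D'-H)-\det(D'-S). \tag{6}$$
The same identities hold for $\tilde z$ and $\tilde S$.

We have $S=E\Pi E^*$, where $\Pi$ is the orthogonal projection onto $q^\perp=\{f:f(w)=0\}$. Hence, for $y\in\mathbb C^{K-1}$,
$$y^*Sy=\max\{|y^*Ef|^2:\ f\in\mathcal P,\ f(w)=0,\ \|f\|\le1\}, \tag{7}$$
and likewise for $\tilde S$ and $\tilde w$.

*Step 2: moving the zero.* Let
$$\phi(\eta)=\sqrt{\frac st}\;\frac{\eta-\tilde w}{\eta-w}.$$
Expanding the squares gives
$$s|\eta-\tilde w|^2-t|\eta-w|^2=(t-s)(st-|\eta|^2).$$
Since $st\le1$, we have $|\phi|\le1$ on the unit circle. Since $r_k^2\le st$, we have $|\phi(z_k)|\ge1$ for $k<K$. Put $\Phi=\operatorname{diag}(\phi(z_k))_{k<K}$.

Suppose that $f\in\mathcal P$ vanishes at $w$. Then $\phi f$ belongs to $\mathcal P$ and vanishes at $\tilde w$. Moreover $\|\phi f\|\le\|f\|$ and $E(\phi f)=\Phi Ef$. So (7) gives
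$$\tilde S\ge\Phi S\Phi^*. \tag{8}$$

*Step 3: proof of (a).* Since $d\ge0$, the matrix $\begin{pmatrix}H-D'&v\\v^*&1\end{pmatrix}$ is positive definite. Hence $S-D'>0$. Since $D'\ge0$ is diagonal, $\Phi D'\Phi^*\ge D'$. With (8), this gives
$$\tilde S-D'\ge\Phi(S-D')\Phi^*>0 .$$
Therefore $\det(\tilde S-D')\ge|\det\Phi|^2\det(S-D')\ge\det(S-D')$. Now use (5).

*Step 4: proof of (b).* Here $D'>H\ge\tilde S\ge\Phi S\Phi^*\ge0$. Put
$$X=S^{1/2}\Phi^*D'^{-1}\Phi S^{1/2},\qquad X_0=S^{1/2}D'^{-1}S^{1/2}.$$
The inequality $\Phi S\Phi^*<D'$ means that $\|D'^{-1/2}\Phi S^{1/2}\|<1$, so $X<I$. Also $X\ge X_0$, because $\Phi^*D'^{-1}\Phi\ge D'^{-1}$. Using $\det(I-BC)=\det(I-CB)$, we get
$$\begin{aligned}
\det(D'-\tilde S)&\le\det(D'-\Phi S\Phi^*)=\det D'\,\det(I-X)\\
&\le\det D'\,\det(I-X_0)=\det(D'-S).
\end{aligned}$$
Now use (6). ∎

**Proof of Theorem 1.** Let $R=\max_k r_k$. For $A\le t\le R$, let $z(t)$ have the nodes $\min(r_k,t)\,\zeta_k$. Thus $z(A)=A\zeta$ and $z(R)=z$. Fix a sign $\varepsilon=\pm1$, and put
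$$B(t)=\varepsilon\big(\Gamma(z(t))-D\big).$$
We claim that $B(A)>0$ implies $B(t)>0$ for all $t\in[A,R]$.

With the arguments fixed, $\Delta=\det(\varepsilon(\Gamma-D))$ is a smooth function of the $K$ moduli. So $\det B(t)$ is continuous. For $t\in(A,R)\setminus\{r_1,\dots,r_K\}$, the chain rule gives
$$\frac{d}{dt}\det B(t)=\sum_{l:\,r_l>t}(\partial_l\Delta)(z(t)),$$
where $\partial_l$ is the derivative in the $l$-th modulus. Each node in this sum has modulus $t<1$, and this is the largest modulus in $z(t)$. By Lemma 5, after relabelling, every term is nonnegative whenever $B(t)>0$.

Suppose that $t_0$ is the first point at which $B$ is not positive definite. Then $\det B(t_0)=0$ by continuity. But $\det B$ is nondecreasing on $[A,t_0)$, so $\det B(t_0)\ge\det B(A)>0$. This contradiction proves the claim.

If $\Gamma(A\zeta)\ge D$, then $\Gamma(A\zeta)>\theta D$ for $0<\theta<1$, because $\Gamma(A\zeta)>0$. The claim gives $\Gamma(z)>\theta D$, and we let $\theta\uparrow1$. If $\Gamma(A\zeta)\le D$, we argue in the same way with $\theta\downarrow1$. This proves both implications.

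Finally, $\widehat V_A=V_A/\sqrt{\psi(A)}$. Taking $D$ to be a multiple of the identity gives
$$\sigma_{\min}^2(V_A)\sum_k\frac{\psi(r_k)}{\psi(A)}|x_k|^2\le\|Vx\|^2\le\sigma_{\max}^2(V_A)\sum_k\frac{\psi(r_k)}{\psi(A)}|x_k|^2. \tag{9}$$
This shows that $\kappa(\widehat V)\le\kappa(V_A)$. Since $\psi(r_k)\ge\psi(A)$, it also shows that $\sigma_{\min}(V)\ge\sigma_{\min}(V_A)$. ∎

## 3. From integrals to sums

The next lemma is a form of the Fejér averaging used in [1, Appendix A]. Leaving the endpoints $a,b$ free captures both the Selberg–Cohen gain and Diederichs' gain in (1).

**Lemma 6.** *Suppose that all $r_k<1$, and put $\rho_k=\log(1/r_k)-2\pi i\xi_k$. Let $\alpha_k,\beta_k$ be real numbers such that, for all $J\ge1$ and all complex $c_{kj}$,*
$$\sum_{k,j}\alpha_k|c_{kj}|^2\le\int_0^\infty\Big|\sum_{k=1}^K\sum_{j=1}^Jc_{kj}e^{-(\rho_k-2\pi ij)t}\Big|^2dt\le\sum_{k,j}\beta_k|c_{kj}|^2 .$$
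*Then, for all $a\in[-1,0]$ and $b\in[N-1,N]$,*
$$\sum_k(\alpha_kr_k^{2a}-\beta_kr_k^{2b})|x_k|^2\le\|Vx\|^2\le\sum_k(\beta_kr_k^{2a}-\alpha_kr_k^{2b})|x_k|^2 .$$

**Proof.** Let $g(t)=\sum_kx_ke^{-\rho_kt}$, so that $g(n)=(Vx)_n$. Let
$$g_J(t)=J^{-1/2}\sum_{j=1}^Je^{2\pi ijt}g(t).$$
For real $c$, apply the hypothesis to $t\mapsto g_J(t+c)$. This gives
$$\sum_k\alpha_kr_k^{2c}|x_k|^2\le\int_c^\infty|g_J|^2\le\sum_k\beta_kr_k^{2c}|x_k|^2 .$$
Taking $c=a$ and $c=b$ and subtracting, we obtain the asserted bounds with $\int_a^b|g_J|^2$ in place of $\|Vx\|^2$.

The function $|g_J|^2$ is $|g|^2$ times the Fejér kernel of period $1$. For $-1<a<0$ and $N-1<b<N$, it follows that
$$\int_a^b|g_J|^2\longrightarrow\sum_{n=0}^{N-1}|g(n)|^2=\|Vx\|^2\qquad(J\to\infty).$$
The endpoint values of $a$ and $b$ follow by continuity of the bounds. ∎

We use two facts when applying the lemma. First, the imaginary part of $\rho_k-2\pi ij$ is at distance at least $2\pi\delta_k$ from those of all the other exponents. Second, for any exponents with positive real parts,
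$$\int_0^\infty\Big|\sum_ka_ke^{-\rho_kt}\Big|^2dt=\sum_{k,l}\frac{a_k\bar a_l}{\rho_k+\bar\rho_l}.$$

## 4. Proof of Theorem 2

We use the following inequality of Graham and Vaaler [6, (5.11)], also stated in [1, Section 5.2]. If $\rho_k=\lambda+2\pi iu_k$, where $\lambda>0$ and $|u_k-u_l|\ge1/M$ for $k\ne l$, then
$$\frac{M}{e^{2\lambda M}-1}\sum_k|a_k|^2\le\sum_{k,l}\frac{a_k\bar a_l}{\rho_k+\bar\rho_l}\le\frac{M}{1-e^{-2\lambda M}}\sum_k|a_k|^2. \tag{10}$$

So Lemma 6 applies to $V_A$, with
$$\alpha_k=\frac{MA^{2M}}{1-A^{2M}},\qquad\beta_k=\frac M{1-A^{2M}}.$$
The choice $(a,b)=(-1,N)$ gives $\sigma_{\min}^2(V_A)\ge L$. The choice $(a,b)=(0,N-1)$ gives $\sigma_{\max}^2(V_A)\le U$. Now (4) and its stated consequences follow from (9).

For sharpness, let $M$ be an integer, $K=M$ and $z_k=Ae^{2\pi ik/M}$. The matrix $V^*V$ is circulant, with eigenvalues
$$\mu_j=M\sum_{\substack{0\le n<N\\ n\equiv j\ (\mathrm{mod}\ M)}}A^{2n},\qquad \mu_0\ge\mu_1\ge\dots\ge\mu_{M-1}. \tag{11}$$
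Summing the geometric series gives $\mu_{M-1}=L$ if $M\mid N+1$, and $\mu_0=U$ if $M\mid N-1$. ∎

Theorem 2 has a continuous counterpart. It is an Ingham-type inequality for unequal damping rates, and it extends (10) from a line to a strip.

**Corollary 7.** *Let $\rho_k=\lambda_k+2\pi iu_k$, where $0<\lambda_k\le\Lambda$ and $|u_k-u_l|\ge\delta>0$ for $k\neq l$. For $0<T\le\infty$, put*
$$w_k=\int_0^Te^{-2\lambda_kt}\,dt\Big/\int_0^Te^{-2\Lambda t}\,dt\ \ge1 .$$
*Then*
$$\frac{e^{-2\Lambda/\delta}-e^{-2\Lambda T}}{\delta(1-e^{-2\Lambda/\delta})}\sum_kw_k|a_k|^2\le\int_0^T\Big|\sum_ka_ke^{-\rho_kt}\Big|^2dt\le\frac{1-e^{-2\Lambda(T+1/\delta)}}{\delta(1-e^{-2\Lambda/\delta})}\sum_kw_k|a_k|^2 .$$

**Proof.** Let $T<\infty$ and $h=T/N$. For large $N$, (4) applies to $z_k=e^{-h\rho_k}$ with $A=e^{-h\Lambda}$ and $M=1/(h\delta)$. Multiply (4) by $h$ and let $N\to\infty$, so that the Riemann sums converge to the integrals. The case $T=\infty$ follows by letting $T\to\infty$. ∎

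## 5. Proofs of Theorems 3 and 4

We average each exponential over a short interval of frequencies. The averaged form is controlled by a maximal inequality in $H^2$, a tool also used in [11]. The averaging error is of second order. We bound it by a quadratic inequality in the manner of [12].

The maximal inequality is classical. We include the derivation of its constant.

**Lemma 8.** *Let $h\in L^2(0,\infty)$. Put $F(\rho)=\int_0^\infty h(t)e^{-\rho t}dt$ and $F^*(u)=\sup_{\lambda>0}|F(\lambda+iu)|$. Then*
$$\int_{\mathbb R}F^*(u)^2\,du\le2\pi e\,\|h\|^2 .$$

**Proof.** The function $F$ belongs to $H^2$ of the right half-plane, and $\int|F(iu)|^2du=2\pi\|h\|^2$. We use two standard facts:

- $\log|F|$ is at most the Poisson integral of its boundary values [5, Chapter II].
- For $p>1$, the one-sided Hardy–Littlewood maximal operators $\mathcal M^\pm$ have norm at most $p/(p-1)$ on $L^p(\mathbb R)$ [7].

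Let $f(u)=|F(iu)|^{2/p}$. By the first fact and Jensen's inequality, $|F|^{2/p}$ is at most the Poisson integral of $f$. The Poisson kernel is an average of normalized indicator functions of centred intervals. Hence $(F^*)^{2/p}\le\frac12(\mathcal M^+f+\mathcal M^-f)$. By the second fact,
$$\int (F^*)^2\le\Big(\frac p{p-1}\Big)^p\,2\pi\|h\|^2 .$$
Let $p\to\infty$. ∎

**Proof of Theorem 3.** Order the frequencies so that $u_1<u_2<\cdots$. Put $b_k=|a_k|$ and $d_{kl}=|u_k-u_l|$, and normalize so that $\sum_kb_k^2/\gamma_k=1$. Since $d_{kl}\ge\max(\gamma_k,\gamma_l)$ for $k\ne l$, the Cauchy–Schwarz inequality gives
$$\sum_k\frac{b_kb_{k+1}}{d_{k,k+1}}\le1. \tag{12}$$

*Step 1: the averaged form.* The intervals $I_k=(u_k-\gamma_k/2,\,u_k+\gamma_k/2)$ are disjoint. Define $g_k\in L^2(0,\infty)$ by
$$g_k(t)=\frac1{\gamma_k}\int_{I_k}e^{-(\lambda_k+iu)t}\,du=e^{-\rho_kt}\,\frac{\sin(\gamma_kt/2)}{\gamma_kt/2}.$$
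Since $\int_0^\infty(\sin t/t)^2dt=\pi/2$, we have $\|g_k\|^2\le\pi/\gamma_k$. For $h$ and $F$ as in Lemma 8,
$$\Big|\int_0^\infty h\sum_ka_kg_k\Big|\le\sum_k\frac{b_k}{\gamma_k}\int_{I_k}F^*\le\Big(\int_{\mathbb R}(F^*)^2\Big)^{1/2}\le\sqrt{2\pi e}\,\|h\| .$$
Thus $0\le\|\sum_ka_kg_k\|^2\le2\pi e$. The diagonal terms of this squared norm sum to a number in $[0,\pi]$. Therefore
$$-\pi\le\sum_{k\ne l}a_k\bar a_l\langle g_k,g_l\rangle\le2\pi e. \tag{13}$$

*Step 2: the error in each entry.* Fix $k\ne l$, and write $\tau=\rho_k+\bar\rho_l$ and $d=d_{kl}$. Let $Y,Y'$ be independent and uniform on $[-\frac12,\frac12]$, and put $X=\gamma_kY-\gamma_lY'$. Then $X$ is symmetric and $|X|\le d\le|\tau|$. We have
$$\langle g_k,g_l\rangle=\mathbb E\frac1{\tau+iX}=\mathbb E\frac{\tau}{\tau^2+X^2}.$$
It follows that
$$\epsilon_{kl}:=\Big|\langle g_k,g_l\rangle-\frac1\tau\Big|\le\mathbb E\frac{X^2}{d(d^2-X^2)}=\sum_{j\ge1}\frac{\mathbb EX^{2j}}{d^{2j+1}}.$$
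Each moment $\mathbb EX^{2j}$ is a polynomial in $\gamma_k,\gamma_l$ with nonnegative coefficients. Replacing both $\gamma_k$ and $\gamma_l$ by $d$ therefore gives
$$\epsilon_{kl}\le\frac2d\int_0^1\frac{(1-y)y^2}{1-y^2}\,dy=\frac{2\log2-1}{d}. \tag{14}$$
If $|k-l|\ge2$, then $d\ge\gamma_k+\gamma_l$, so $|X|\le d/2$. In that case
$$\epsilon_{kl}\le\frac43\,\frac{\mathbb EX^2}{d^3}=\frac{\gamma_k^2+\gamma_l^2}{9d^3}. \tag{15}$$

*Step 3: summing the errors.* Use (12) and (14) for neighbouring indices, and (15) for all other pairs. This gives
$$\sum_{k\ne l}\epsilon_{kl}b_kb_l\le2(2\log2-1)+\frac29(\omega_++\omega_-),\qquad
\omega_\pm=\sum_{\pm(l-k)\ge2}\frac{\gamma_k^2b_kb_l}{d_{kl}^3}. \tag{16}$$

We bound $\omega_+$. For $p>1$, the inequality $\gamma_l\le u_l-u_{l-1}$ gives
$$\sum_{l\ge k+2}\frac{\gamma_l}{d_{kl}^p}\le\sum_{l\ge k+2}\int_{u_{l-1}}^{u_l}\frac{du}{(u-u_k)^p}\le\frac{\gamma_k^{1-p}}{p-1}. \tag{17}$$
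Apply the Cauchy–Schwarz inequality in $l$ and expand the square. For $j<k<l$ we have $d_{jl}\ge d_{jk}$. Using (17) with $p=6$ and $p=3$, we obtain
$$\begin{aligned}
\omega_+^2&\le\sum_l\gamma_l\Big(\sum_{k\le l-2}\frac{\gamma_k^2b_k}{d_{kl}^3}\Big)^2\\
&\le\sum_k\gamma_k^4b_k^2\sum_{l\ge k+2}\frac{\gamma_l}{d_{kl}^6}
+2\sum_{j<k}\frac{\gamma_j^2\gamma_k^2b_jb_k}{d_{jk}^3}\sum_{l\ge k+2}\frac{\gamma_l}{d_{kl}^3}\\
&\le\frac15+\sum_{j<k}\frac{\gamma_j^2b_jb_k}{d_{jk}^3}\ \le\ \frac15+1+\omega_+ .
\end{aligned}$$
In the last step, the terms with $k=j+1$ are bounded by (12), and the others sum to $\omega_+$.

Hence $\omega_+\le\frac12(1+\sqrt{29/5})<1.71$. By symmetry, $\omega_-<1.71$ too. The right side of (16) is therefore less than $0.78+0.76<\pi/2$.

Together with (13), this shows that the form in Theorem 3 lies between $-3\pi/2$ and $2\pi e+\pi/2$. The latter number is less than $6\pi$. ∎

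**Proof of Theorem 4.** By continuity, we may assume that all $r_k<1$. Put $\lambda_k=\log(1/r_k)$. Apply Theorem 3 to the exponents $\rho_k-2\pi ij$ of Lemma 6, whose gaps are at least $2\pi\delta_k$, and add the diagonal terms. This verifies the hypothesis of Lemma 6 with
$$\alpha_k=\frac1{2\lambda_k}-\frac3{4\delta_k},\qquad\beta_k=\frac1{2\lambda_k}+\frac3{\delta_k}.$$
Note that $\varphi_n(r_k)=(1-r_k^{2n})/(2\lambda_k)$. Take $(a,b)=(-\frac12,N-\frac12)$ for the lower bound and $(a,b)=(0,N-1)$ for the upper bound. ∎

## 6. The condition number without column scaling

**Corollary 9.** *Let $0<A<1$ and $N>M-1$. Suppose that $A\le r_k\le R\le1$ for all $k$. Then*
$$\kappa(V)^2\le\frac1L\,\min\Big\{\frac{\psi(R)}{\psi(A)}\,U,\ \ \psi(R)+\frac{15}4M\Big\}. \tag{18}$$
*If $M\ge2$ is an integer and $N\ge2M-1$, there are nodes satisfying these hypotheses for which $\kappa(V)^2$ is at least $2A^2/19$ times the right side.*

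In that range, (18) therefore determines the worst-case value of $\kappa(V)$ to within a factor $3.1/A$, uniformly in $N$, $M$ and $R$.

**Proof.** The bound follows from Theorems 2 and 4, since $\varphi_{N-1}(r_k)\le\psi(r_k)\le\psi(R)$.

For the example, take the $M$ nodes $Ae^{2\pi ik/M}$ and move one of them radially to modulus $R$. The column of that node has squared norm $\psi(R)$, and the first row of $V$ has squared norm $M$. So
$$\sigma_{\max}^2(V)\ge\max\{\psi(R),M\}\ge\tfrac4{19}\big(\psi(R)+\tfrac{15}4M\big).$$
The Gram matrix of the other $M-1$ columns is a principal submatrix of the circulant matrix with eigenvalues (11). By Cauchy interlacing,
$$\sigma_{\min}^2(V)\le\mu_{M-2}\le MA^{2M-4}\,\frac{1-A^{2N+2}}{1-A^{2M}}\le\frac{2L}{A^2}.$$
The last step uses $1-A^{2N+2}\le2(1-A^{N+1})\le2(1-A^{2(N+1-M)})$, which holds because $N+1\ge2M$. Dividing the two estimates completes the proof. ∎

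We do not claim that the constants in Theorems 3 and 4 are optimal.
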